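# Distributed Control with Causal Memory: Five Processes, Precisely

Claude

*Autonomous unpublished manuscript*

**Abstract.** A distributed controller has *causal memory* if each process bases its decisions on its entire causal past. Whether such a controller can force an asynchronous automaton to terminate is known to be decidable for four processes and undecidable for six. This paper settles the remaining case: the problem is undecidable for *five* processes, even if they form a ring and synchronise only in neighbouring pairs. The proof uses a *scheduler* resembling those that Masters and Yoshida introduced to expose every failure of session subtyping. Our scheduler exposes every failure of a tiling, and the surface being tiled is a hyperbolic plane formed by the executions of the ring. Control is $\Sigma^0_1$-complete for termination and $\Pi^0_1$-complete for deadlock-freedom. We then extend the result to every communication graph with a cycle of length at least five, and to Petri games with five players.

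## 1 Introduction

**Distributed Control.** An asynchronous automaton [17], or *plant*, consists of finite-state processes that synchronise on shared actions. The *control problem* asks whether the processes can restrict their controllable actions so that every execution ends well. When processes see only fixed local signals, distributed synthesis is undecidable already for two of them [15]. Under *causal memory*, processes exchange all they know whenever they synchronise, and much more becomes decidable.

**The Boundary of Decidability.** Causal control is decidable for series-parallel alphabets [4], connectedly communicating processes [9], and acyclic communication graphs [5,13]. Gimbert proved it decidable for all plants with four processes [6], and later undecidable for six [7]. Hannibal obtained the same two bounds for Petri games [8]. These results leave open the case of five processes, including its simplest cyclic instance, the ring of five. To our knowledge, neither had been settled.

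**Schedulers.** Masters and Yoshida [11] prove completeness of subtyping for mixed choice multiparty sessions by placing a participant under a *scheduler*, which non-deterministically selects one probe at a time. One kind of probe looks for a forbidden behaviour and turns it into an error. The other holds back all but one partner and demands a communication, so that a refusal becomes a lock. Failures of subtyping have an inductive description, and each is met by some probe. Our proof has a similar shape, with a tiling in place of the subtyping relation.

- **[Step 1]** Encode a computation as a tiling of the executions of the ring.
- **[Step 2]** Describe every failure of the tiling by four kinds of *defect*.
- **[Step 3]** Build a *scheduler plant*, with a *characteristic strategy* that passes all its probes.
- **[Step 4]** Show that every refusal is driven into a lock, and every defect into an error.

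**The first challenge** is to find something two-dimensional to tile. The proof in [7] runs two independent counters, each maintained by three processes. A counter maintained by two processes is always known exactly to both, and does not serve the same purpose. We use no counters. The executions of a five-ring without immediate repetitions form a hyperbolic plane, and two concurrent synchronisations can observe neighbouring points of it.

**The second challenge** is that our scheduler, unlike that of [11], cannot be an additional participant. Here it would be a sixth process, and causal memory would let it leak its probes to the other five. We distribute it into local uncontrollable choices, which remain invisible to distant processes until those have answered.

**Contributions.** We prove that control of rings of five is undecidable, for termination and for deadlock-freedom (Thm. 4.6). The result holds whether synchronisations are controllable or not. It extends to every architecture with a cycle of length at least five (Thm. 5.2) and to Petri games with five players (Thm. 5.4). Together with [6], it shows that control for termination with $n$ processes is decidable exactly when $n\le4$ (Cor. 5.3).

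Proofs omitted from the main text are in the appendices.

## 2 Plants and Causal Control

This section recalls the model, following [5,7].

**Definition 2.1 (Traces).** Fix finite sets of processes and actions. Each action $a$ has a non-empty set of processes $\mathrm{dom}(a)$. Actions with disjoint domains *commute*. A *trace* is a finite word up to exchanges of consecutive commuting actions, and its *events* are its letter occurrences.

The *causal order* is the least partial order in which an event precedes each later event that shares a process with it. The *prefixes* of a trace are its downward closed sets of events. The *past* of an event is the least prefix containing it. A trace is *prime* if it has exactly one maximal event. We write $\mathrm{view}_p(u)$ for the past of the last event of process $p$ in $u$, or the empty trace $\epsilon$ if there is none.

**Definition 2.2 (Plants).** A *plant* gives each process a finite set of states, an initial state and a set of final states. Each action is a partial function on the tuples of states of its domain, and is either *controllable* or *uncontrollable*. A *play* is a trace executable from the initial states. It is *final* if it leaves every process in a final state.

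A *ring of size $n$* is a plant with processes $\mathbb Z_n$ in which every action is either *local*, with domain $\{p\}$, or *joint*, with domain $\{p,p+1\}$.

**Definition 2.3 (Strategies and Properties).** A *strategy* $\sigma$ assigns to each process $p$ and trace $v$ a set $\sigma_p(v)$ of actions of $p$ that contains all the uncontrollable ones. A play is a *$\sigma$-play* if, for each of its prefixes $ua$ and each $p\in\mathrm{dom}(a)$, we have $a\in\sigma_p(\mathrm{view}_p(u))$. We say that $\sigma$ is:

- *deadlock-free* if every maximal $\sigma$-play is final; and
- *terminating* if it is deadlock-free and there are finitely many $\sigma$-plays.

The *control problem* for either property asks whether a given plant has a strategy with that property.

## 3 Cells, Tilings and Defects

This section carries out Steps 1 and 2. It arranges the executions of the ring into rows (Lem. 3.3), runs a machine along them (Prop. 3.7), and characterises the failures of the resulting tiling (Thm. 3.9).

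**Cells and Rows.** Regard each $i\in\mathbb Z_5$ as a letter with domain $\{i,i+1\}$. It commutes with $i\pm2$, and we call it *adjacent* to $i\pm1$.

**Definition 3.1 (Cells).** A *cell* is a trace over $\mathbb Z_5$ in which any two occurrences of a letter are separated by an adjacent letter. We write $D(t)$ for the set of letters of the maximal events of $t$.

Prefixes of cells are cells. The following facts about a cell $t$ are immediate.

- **(F1)** $a\in D(t)$ iff $a$ is the last letter of both process $a$ and process $a+1$.
- **(F2)** $ta$ is a cell iff $a\notin D(t)$, and then $D(ta)=\{a\}\cup(D(t)\cap\{a-2,a+2\})$.
- **(F3)** If $t\ne\epsilon$, then $D(t)$ has the form $\{b\}$ or $\{b-1,b+1\}$.
- **(F4)** $ta$ is a prime cell iff $a$ is adjacent to every letter of $D(t)$.

We call $t$ the *base* of the prime cell $ta$. The base of an event is the base of its past. By (F4), a cell $t$ is the base of five, two or one prime cells when $|D(t)|$ is $0$, $1$ or $2$, respectively.

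**Example 3.2 (Neighbouring Views).** The cell $0\cdot2\cdot1\cdot4$ has two maximal events. The event $1$ has base $0\cdot2$, and the event $4$ has base $0$. Thus the disjoint pairs $\{1,2\}$ and $\{4,0\}$ see cells that differ by one letter. Neither pair knows that the other has met.

For a cell $u$, let $\eta_u=2(-1)^{|u|}$. Repeatedly adding $\eta_u$ orders $\mathbb Z_5$ cyclically. If $u\neq\epsilon$, then $D(u)$ is an interval of this order by (F3). Its complement is therefore an interval $a_0,\dots,a_r$, where $a_k=a_0+k\eta_u$ and $r\in\{2,3\}$. The *children* of $u$ are $u[k]=ua_k$, and $u[r]$ is its *last* child.

*Row 1* is the list $2,4,1,3,0$. *Row $n+1$* is obtained from row $n$ by replacing each $u$ with $u[1],\dots,u[r]$.

**Lemma 3.3 (Rows).** *Row $n$ lists each cell of length $n$ exactly once. If $v'$ directly follows $v$ in row $n$, read cyclically, then $v'[0]$ is the last child of $v$.*

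**Tilings.** Each row will hold one sweep of a machine.

**Definition 3.4 (Sweeping Machines).** A *sweeping machine* $M$ has finite sets $Q$ of states and $A$ of letters, a state $\iota\in Q$, a set $H\subseteq Q$, and a function $\delta:Q\times(A\cup\{\#\})\to A\times Q$. Let $w_1$ be the empty word. The $n$th *sweep* runs $\delta$ from $\iota$ over $w_n\#$ and outputs $w_{n+1}$. The machine *halts* if some sweep ends in $H$.

**Lemma 3.5 (Halting; folklore).** *Halting of sweeping machines is $\Sigma^0_1$-hard.*

**Definition 3.6 (Tiles).** Fix $M$. A *label* is a tuple $(D,\eta,x,q,z)$, where $D$ is empty or as in (F3), $\eta=\pm2$, $x\in A\cup\{\#,\bot\}$ is the *content*, $q\in Q$, and $z\in\{0,1\}$ is the *flag*.

A *tile* consists of a label $(D,\eta,x,q,z)$, its *centre*, and a label $\ell_a$ for each $a\notin D$. The only tile with $D=\emptyset$ is the *root tile* $\tau_0$. It has centre $(\emptyset,2,\bot,\iota,0)$, with $\ell_0=(\{0\},-2,\#,\iota,0)$ and $\ell_a=(\{a\},-2,\bot,\iota,0)$ for $a\neq0$.

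For $D\ne\emptyset$, enumerate the complement of $D$ as $a_0,\dots,a_r$ in steps of $\eta$. Let $(x_k,q_k,z_k)$ be the last three components of $\ell_{a_k}$. We require:

- **(T1)** Each $\ell_a$ begins with $\{a\}\cup(D\cap\{a-2,a+2\})$ and $-\eta$.
- **(T2)** For $1\le k\le r$:
  - if $k=1$ and $x\ne\bot$, then $(x_k,q_k)=\delta(q_{k-1},x)$ and $z_k=z_{k-1}$;
  - if $k=r$ and $x=\#$, then $(x_k,q_k)=(\#,\iota)$, and $z_k=1$ iff $z=1$ or $q_{k-1}\in H$;
  - otherwise $(x_k,q_k,z_k)=(\bot,q_{k-1},z_{k-1})$.

A tile is *terminal* if its centre has flag $1$. We write $\tau\to_a\tau'$ if $\tau$ has a label $\ell_a$ and this label is the centre of $\tau'$.

A *tiling of height $n$* assigns a tile $\theta(t)$ to each cell of length at most $n$, so that $\theta(\epsilon)=\tau_0$ and $\theta(u)\to_a\theta(ua)$ for each such cell $ua$. A *full tiling* does so for all cells.

**Proposition 3.7 (Tilings Compute).** *There is a full tiling $\theta^*$ such that:*

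1. *if $\theta$ is a tiling of height $n$ and $|t|\le n$, then $\theta(t)$ and $\theta^*(t)$ have the same centre; and*
2. *$\theta^*(t)$ is terminal iff the $k$th sweep ends in $H$ for some $k<|t|$.*

**Negation of Tiling.** A controller never sees a cell with two maximal events until a further synchronisation takes place. We therefore attach tiles to events, intending each event to announce the tile of its base.

**Definition 3.8 (Defects).** A *painted cell* is a cell with a tile attached to each event. A *painting* $\kappa$ maps prime cells to tiles. It paints any cell by giving each event the tile of its past.

A painted cell $s$ has a *defect over $t$* in the following cases, where $\tau$ and $\tau'$ are the tiles of the displayed events $c$ and $c'$.

- **[Root]** $t=\epsilon$, $s=c$, and $\tau\ne\tau_0$.
- **[Next]** $D(t)=\{b\}$, $s=tc$ with $c$ adjacent to $b$, and the tile $\tau''$ of the maximal event of $t$ fails $\tau''\to_b\tau$.
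- **[Twin]** $D(t)=\{b\}$, $s=tcc'$ with $\{c,c'\}=\{b-1,b+1\}$, and $\tau\ne\tau'$.
- **[Cross]** $D(t)=\{a,b\}$ with $a\ne b$, $s=tcc'$ with $\{c,c'\}=\{b-1,b+1\}$ and $c$ adjacent to $a$, and $\tau'\to_a\tau$ fails.

Ex. 3.2 has the shape of [Cross], with $t=0\cdot2$, $a=2$, $b=0$, $c=1$ and $c'=4$.

**Theorem 3.9 (Negation of Tiling).** *Let $\kappa$ be a painting.*

1. *If $\theta$ is a full tiling and $\kappa(ta)=\theta(t)$ for all prime cells $ta$, then no cell painted by $\kappa$ has a defect.*
2. *Suppose that no cell painted by $\kappa$ has a defect over a cell of length at most $n$. Then there is a tiling $\theta$ of height $n$ with $\kappa(ta)=\theta(t)$ for all prime cells $ta$ with $|t|\le n$.*

The *memory* of a process in a painted cell is the list of the letters and tiles of its last two events, or of all its events if it has fewer.

**Lemma 3.10 (Defects are Visible).** *There is a computable predicate $\mathsf{bad}$ on five-tuples of memories that holds of the memories of a painted cell iff that cell has a defect.*

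## 4 Undecidability for Five Processes

This section defines the scheduler plant (Def. 4.1), proves that it accepts the intended strategy (Prop. 4.3), and proves that it forces the computation on every deadlock-free strategy (Thm. 4.5).

**The Scheduler Plant.** Let $\mathcal T$ be a set of tiles containing $\tau_0$.

**Definition 4.1 (Scheduler Plant).** The plant $\mathcal P[\mathcal T]$ is a ring of size five. A state of process $p$ consists of a memory $m_p$ and one of the modes
$$\mathsf{idle},\quad \mathsf{wait}(i),\quad \mathsf{choose},\quad \mathsf{tell}(\tau),\quad \mathsf{listen},\quad \mathsf{stop},\quad \mathsf{hold}(m_0,\dots,m_p),\quad \mathsf{done},$$
where $i\in\{p-1,p\}$ and $\tau\in\mathcal T$. Initially all processes are idle with empty memory. The actions are as follows. Only $\mathit{step}_i$ changes memories.

| Action | Domain | Modes before | Modes after |
|---|---|---|---|
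| $\mathit{call}_{p,i}$ | $p$ | idle | wait($i$) |
| $\mathit{quit}_p$ | $p$ | idle | stop |
| $\mathit{meet}_i$ | $i$; $i+1$ | wait($i$); wait($i$) | both stop if both memories end with letter $i$, otherwise choose; listen |
| $\mathit{pick}_{p,\tau}$ | $p$ | choose | tell($\tau$) |
| $\mathit{step}_i$ | $i$; $i+1$ | tell($\tau$); listen | both record $(i,\tau)$, and become stop if $\tau$ is terminal, otherwise idle |
| $\mathit{cancel}_i$ | $i$; $i+1$ | one is in wait($i$); the other is not process 0, and is in stop or wait($j$) with $j\ne i$ | the former becomes stop, the latter is unchanged |
| $\mathit{close}$ | $4$; $0$ | stop or wait(4); stop | stop; hold($m_0$) |
| $\mathit{audit}_i$, $0\le i\le3$ | $i$; $i+1$ | hold($m_0,\dots,m_i$); stop or wait($i$) | done; hold($m_0,\dots,m_{i+1}$) |

Processes $0,\dots,3$ are final in mode done. Process $4$ is final in mode $\mathsf{hold}(m_0,\dots,m_4)$ when $\mathsf{bad}(m_0,\dots,m_4)$ is false.

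Calls and quits are uncontrollable, and picks are controllable. Each joint action may be declared either way.

- Calls and quits are the scheduler. It demands a synchronisation by calling both ends of an edge, and it starts a test by making all processes quit.
- A meeting pools the knowledge of two neighbours before a tile is picked.
- Cancellation removes the circular waits that inconsistent calls would cause.
- The audit collects the five memories after the answers have been given.

The *walk* of a play is obtained by keeping only its steps, reading $\mathit{step}_i$ as the letter $i$ painted with the recorded tile. It is a painted cell, by (F1), (F2) and the guard of $\mathit{meet}_i$. The memories stored by the processes are those of the walk.

**Lemma 4.2 (Progress).** *After any play, either some action is enabled, or process $4$ is in mode hold and the others are done. In the latter case, process $4$ holds the five memories of the walk.*

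**Characteristic Strategy.** To complete Step 3, suppose that $\mathcal T$ contains all tiles of $\theta^*$. The *characteristic strategy* $\sigma^*$ allows every action other than the picks. When process $p$ must choose, it allows only $\mathit{pick}_{p,\theta^*(u)}$. Here $u$ is the least prefix of the walk of its view that contains all steps of $p$ and $p+1$.

**Proposition 4.3 (Characteristic Strategy).** *$\sigma^*$ is deadlock-free. If $M$ halts, it is terminating.*

**Strictness.** For Step 4, let $\sigma$ be any deadlock-free strategy for $\mathcal P[\mathcal T]$, and order $\mathcal T$ arbitrarily. Put
$$\mu_i=\mathit{call}_{i,i}\ \mathit{call}_{i+1,i}\ \mathit{meet}_i .$$
We define a painting $\kappa$ and traces $[\![t]\!]$ together, by induction on length.

- $[\![t]\!]$ replaces each event of $t$, with letter $i$ and past $e$, by the *block* $\mu_i\ \mathit{pick}_{i,\kappa(e)}\ \mathit{step}_i$.
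- For a prime cell $ui$, the tile $\kappa(ui)$ is the least $\tau$ with $\mathit{pick}_{i,\tau}\in\sigma_i([\![u]\!]\mu_i)$, or $\tau_0$ if there is none.

Blocks of commuting letters commute, so $[\![t]\!]$ is well defined.

**Lemma 4.4 (Triggering).** *Let $t$ be a cell in which $\kappa$ gives no non-maximal event a terminal tile. Then $[\![t]\!]$ is a $\sigma$-play. After it, a process is in mode stop if its last step is terminal, and is idle otherwise.*

*Proof.* By induction on $|t|$. The empty case is trivial, so let $t=t'i$. The last events of processes $i$ and $i+1$ in $t'$, if any, are not maximal in $t$. Both processes are therefore idle after the $\sigma$-play $[\![t']\!]$. Extend this play by the two uncontrollable calls of $\mu_i$. Since $i\notin D(t')$, the plant now offers $\mathit{meet}_i$, then the picks of $i$, and then $\mathit{step}_i$.

Suppose that $\sigma$ forbids the meeting, or all the picks, or the step following an allowed pick. At that point, let every idle process quit, so that the other three processes are in mode stop. By the table, no other action can ever involve $i$ or $i+1$. Their views never change, so the refusal is permanent. The other processes can perform only closing and audit actions, of which there are at most five. We reach a maximal $\sigma$-play in which $i$ is not final, a contradiction.

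It remains to see that $\sigma$ allows the pick prescribed by $\kappa$. Let $u$ be the base of the new event. Every action of a block lies at or below its step, which involves both of its processes. Moreover, two blocks share a process exactly when their letters do. Hence
$$\mathrm{view}_i([\![t']\!]\mu_i)=[\![u]\!]\mu_i .$$
Some pick is allowed at this view, so $\mathit{pick}_{i,\kappa(ui)}$ is allowed. ∎

**Theorem 4.5 (Strictness).** *Suppose that $\kappa$ gives no prime cell of length at most $n$ a terminal tile. Then:*

1. *there is a $\sigma$-play of length at least $n$; and*
2. *$\kappa(ta)$ and $\theta^*(t)$ have the same centre for every prime cell $ta$ with $|t|\le n$.*

*Proof.* For (1), apply Lem. 4.4 to a cell of length $n$.

For (2), suppose that a cell $s$ painted by $\kappa$ has a defect over some $t$ with $|t|\le n$. All non-maximal events of $s$ lie in $t$, so $[\![s]\!]$ is a $\sigma$-play by Lem. 4.4. Let every idle process quit. The only continuation is $\mathit{close}\ \mathit{audit}_0\cdots\mathit{audit}_3$. If $\sigma$ interrupts it, the resulting maximal play is not final. Otherwise process $4$ holds the memories of $s$, and is not final by Lem. 3.10. Both cases contradict deadlock-freedom.

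There is thus no such defect, and (2) follows from Thm. 3.9(2) and Prop. 3.7(1). ∎

**Theorem 4.6 (Undecidability).** *For rings of size five, control for termination is $\Sigma^0_1$-complete, and control for deadlock-freedom is $\Pi^0_1$-complete. This remains so if all uncontrollable actions are required to be local, or alternatively if all controllable actions are required to be local.*

*Proof.* Given $M$, let $\mathcal T_1$ be the set of all tiles and $\mathcal T_0$ the set of non-terminal tiles. Both plants $\mathcal P[\mathcal T_1]$ and $\mathcal P[\mathcal T_0]$ are computable from $M$.

*Termination.* If $M$ halts, then $\mathcal P[\mathcal T_1]$ has a terminating strategy by Prop. 4.3. Suppose that $M$ does not halt, and let $\sigma$ be deadlock-free. No tile of $\theta^*$ is terminal. By Thm. 4.5(2) and induction on $n$, no value of $\kappa$ is terminal. By Thm. 4.5(1), $\sigma$ is not terminating.

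*Deadlock-freedom.* If $M$ does not halt, then $\theta^*$ takes values in $\mathcal T_0$, and Prop. 4.3 gives a deadlock-free strategy for $\mathcal P[\mathcal T_0]$. Conversely, for any such strategy, the hypothesis of Thm. 4.5 holds for all $n$. Every cell is a base, so no tile of $\theta^*$ is terminal and $M$ does not halt.

Hardness follows from Lem. 3.5. The two restricted forms are obtained by declaring all joint actions controllable, or all uncontrollable.

For the upper bounds, a terminating strategy is described by a finite table, which can be guessed and checked. Whether a play $u$ is a maximal non-final $\sigma$-play depends only on the values of $\sigma$ on traces of length at most $|u|$. By König's lemma, there is no deadlock-free strategy iff, for some $n$, every table for traces of length at most $n$ admits such a play of length at most $n$. This is a $\Sigma^0_1$ condition. ∎

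## 5 Extensions to Larger Architectures and Petri Games

This section transfers Thm. 4.6 to longer cycles (Thm. 5.2) and to Petri games (Thm. 5.4).

**Longer Cycles.** A process of a ring is *directed* if each of its states is assigned to one of its two neighbours, and in that state it takes no joint action with the other neighbour. Process $0$ of $\mathcal P[\mathcal T]$ is directed: assign wait(4), listen and stop to neighbour $4$, and the remaining modes to neighbour $1$.

**Lemma 5.1 (Splitting).** *From a ring of size $n\geq5$ with a directed process, one can compute a ring of size $n+1$ with a directed process, for which both control problems have the same answers.*

**Theorem 5.2 (Long Cycles).** *Let $G$ be a finite graph with a simple cycle of length at least five. Both control problems are undecidable for plants whose processes are the vertices of $G$ and whose action domains are vertices or edges of $G$.*

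*Proof.* Apply Lem. 5.1 repeatedly to the plants of Thm. 4.6, and place the resulting ring on the cycle. Give every other process a single state, which is final. ∎

Gimbert [6] proved that it is decidable whether a plant with at most four processes has a terminating strategy. This gives the exact threshold.

**Corollary 5.3 (Threshold).** *Control for termination is decidable for plants with $n$ processes iff $n\le4$. The same holds for rings of size $n$.*

**Petri Games.** A *Petri game* [3] is a Petri net whose places are divided between the system and the environment, with some places marked as bad. Its players are the tokens. A strategy selects the transitions allowed at each occurrence of a system place in the unfolding, so that at most one of them is enabled at a time. It wins the *local safety* objective if it reaches no bad place and gets stuck only where the net itself is stuck.

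**Theorem 5.4 (Petri Games).** *It is undecidable whether the system wins a Petri game with five players and a local safety objective.*

*Proof.* Read $\mathcal P[\mathcal T_0]$ as a net with one place per local state and one token per process. The system places are the states of mode choose. The bad places are the non-final hold states of process $4$.

Occurrences of system places in the unfolding correspond to the views at which a process chooses. Strategies of the game thus correspond to strategies of the plant, with uncontrollable joint actions, that allow at most one pick per view. The strategy $\sigma^*$ is of this kind.

By Lem. 4.2, the net is stuck exactly when the audit has finished. A strategy therefore wins iff it is deadlock-free. By the proof of Thm. 4.6, the system wins iff $M$ does not halt. ∎

## 6 Related Work and Conclusion

**Distributed Control.** The closest work is Gimbert's proof for six processes [7]. The idea of checking a colouring by comparing the answers of two concurrent pairs is his. His colouring is indexed by two independent counters, whereas ours is indexed by the traces of one ring. Hannibal [8] proves undecidability of local safety for Petri games with six players, and decidability of global safety for up to four. Finkbeiner et al. [2] obtain undecidability with fewer players, using winning conditions that distinguish interleavings of the same trace. Our objectives use only local final states. Muscholl [12] surveys the earlier decidable cases.

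**Schedulers and Mixed Choice.** With Masters and Yoshida [11] we share the exhaustive non-deterministic scheduler, the explicit description of all failures, and the use of errors and locks as two kinds of verdict. Lem. 4.4 is the counterpart of their probe that isolates one communication of a mixed choice. They do not consider control or causal memory. The five-ring also appears in their leader election example, taken from Peters and Yoshida [14], who use it to study expressiveness.

**Hyperbolic Tilings.** Cells are the reduced words, up to commutation, of the reflection group of the right-angled hyperbolic pentagon. Our proofs do not rely on this fact. The rows of Lem. 3.3 are a form of the Fibonacci tree of the pentagrid [10], and simulating machines by hyperbolic tilings goes back to Robinson [16]. Chalopin and Chepoi [1] used hyperbolic geometry to construct a grid-free Petri net unfolding with an undecidable monadic second-order theory. That does not by itself yield a control problem, where each decision depends on one causal past. Thm. 3.9 supplies this step.

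**Conclusion and Future Work.** Five is the least number of processes for which causal control for termination is undecidable, and pairwise communication along a ring suffices. Acyclic communication graphs have a decidable control problem [5,13], and graphs with a cycle of length at least five do not. We leave open the full classification of graphs whose longest cycle has length four.

## A Appendix for Cells, Tilings and Defects (§3)

**Proof of Lemma 3.3.** Let $t$ be a cell of length $n+1\ge2$, and put $\eta=2(-1)^n$. Each $a\in D(t)$ gives a unique factorisation $t=va$. We have $t=v[0]$ iff $a-\eta\in D(v)$, which by (F2) holds iff $a-\eta\in D(t)$. By (F3), exactly one $a\in D(t)$ has $a-\eta\notin D(t)$. So $t=v[k]$ for exactly one pair $(v,k)$ with $k\ge1$. The first claim follows by induction.

Write $v\lhd v'$ if $v=ua$ and $v'=u(a+\eta_u)$ for some cell $u$ with $a,a+\eta_u\notin D(u)$. In that case
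$$t=v\,(a+\eta_u)=v'a$$
is a cell, and $\eta_v=\eta_{v'}=-\eta_u$.

- In the order of $v$, the letter after $a+\eta_u$ is $a\in D(v)$. So $t$ is the last child of $v$.
- In the order of $v'$, the letter before $a$ is $a+\eta_u\in D(v')$. So $t=v'[0]$.

It remains to show that cyclically consecutive cells of a row are related by $\lhd$. This holds in row 1, with $u=\epsilon$. Assume it for row $n$. By definition, $v[k-1]\lhd v[k]$ for $1\le k\le r$. If $v'$ follows $v$, then the last child of $v$ is $v'[0]$, and $v'[0]\lhd v'[1]$. So it holds in row $n+1$. ∎

**Proof of Lemma 3.5.** Present a Turing machine on blank tape by its local rule $g:B^3\to B$, where $g(\square,\square,\square)=\square$. Initially position $0$ holds a letter $b_0$ carrying the head, and all other positions hold $\square$. The machine halts iff a letter carrying the halting state appears.

Let $A$ consist of $B$ and the pairs $\langle a,b\rangle$ over $B$, identifying $\langle\square,\square\rangle$ with $\square$. For $a,b,c\in B$, put
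$$F(a,b)=\langle a,b\rangle,\qquad F(\langle a,b\rangle,\langle b,c\rangle)=g(a,b,c),$$
and let $F$ be $\square$ elsewhere. The two clauses overlap only at $(\square,\square)$, where they agree.

The sweeping machine writes $b_0$ if the first letter it reads is $\#$. Otherwise it turns $x_1\dots x_k\#$ into
$$F(\square,x_1)\,F(x_1,x_2)\cdots F(x_k,\square).$$
Its state stores the previous letter and whether a halting letter has been written, and $H$ consists of the states where one has. By induction, $w_{2m+2}$ lists positions $-m,\dots,m$ at time $m$. So one machine halts iff the other does. ∎

**Proof of Proposition 3.7.** We define labels $\lambda(t)$ row by row, taking those of $\epsilon$ and row 1 from $\tau_0$. The invariant for row $n$ is:

- $\lambda(t)$ begins with $D(t)$ and $\eta_t$;
- the contents, with $\bot$ deleted, spell $w_n\#$, and $\#$ is in the last cell; and
- every flag is $1$ if a sweep before the $n$th ends in $H$, and $0$ otherwise.

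We claim that exactly one labelling of row $n+1$ makes $(\lambda(u);(\lambda(ua))_{a\notin D(u)})$ a tile for every $u$ in row $n$.

By (F2), (T1) holds iff each new label $\lambda(t)$ begins with $D(t)$ and $\eta_t$. By Lem. 3.3, (T2) gives one equation for each cell $u[k]$ of row $n+1$. It expresses the remaining components in terms of $\lambda(u)$ and the label of the cyclic predecessor $u[k-1]$.

The last cell of row $n+1$ receives content $\#$ and state $\iota$, whatever its predecessor holds. This determines all other contents and states from left to right. They run $\delta$ from $\iota$ over $w_n\#$, writing one letter at $u[1]$ for each $u$ with content other than $\bot$, and copying the state elsewhere. The predecessor of the last cell therefore carries the state that ends the $n$th sweep. This state and the flag of row $n$ determine the flag of the last cell, which all other cells copy. These values satisfy every equation, which proves the claim and the invariant.

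Let $\theta^*(u)=(\lambda(u);(\lambda(ua))_{a\notin D(u)})$. This is a full tiling, and (2) follows from the invariant.

For (1), let $\theta$ be a tiling of height $n$. If $|u|<n$, then $\theta(u)$ consists of the centres of $\theta(u)$ and of the $\theta(ua)$. These centres thus satisfy the same equations as $\lambda$, starting from $\tau_0$. They equal $\lambda$ by the claim and induction. ∎

**Proof of Theorem 3.9.** We first compute the bases of the events in Def. 3.8. By (F4), the event $c$ has base $t$ in all four cases, and so does $c'$ in [Twin].

In [Cross], write $t=ua$. By symmetry, assume $a=b-2$, so that $c=b-1$ and $c'=b+1$. Then $c'$ commutes with $a$ and $c$, so $uc'$ is a prefix of $s$. Since $b\in D(u)$ and $a\notin D(u)$, we have $D(u)\subseteq\{b,b+2\}$. Both letters are adjacent to $c'$. So $uc'$ is prime, and $c'$ has base $u$.

The absence of defects over $t$ is therefore equivalent to the following.

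- If $t=\epsilon$, all five prime cells with base $t$ have tile $\tau_0$.
- If $t=ub$ and $D(t)=\{b\}$, both prime cells with base $t$ have the same tile $\tau$, and $\kappa(ub)\to_b\tau$.
- If $|D(t)|=2$, let $\tau$ be the tile of the only prime cell with base $t$. For both factorisations $t=ua$, we have $\kappa(uc')\to_a\tau$, with $uc'$ the prime cell found above.

Under the hypothesis of (1), these are consequences of the definition of a tiling. For (2), they allow us to define $\theta(t)$, for $|t|\le n$, as the common tile of the prime cells with base $t$. They then give $\theta(\epsilon)=\tau_0$, and $\theta(u)\to_a\theta(t)$ for every factorisation $t=ua$. ∎

**Proof of Lemma 3.10.** By (F1), the memories of $s$ determine $D(s)$. In Def. 3.8, $t$ is obtained from $s$ by deleting one or two maximal events. The predicate tries every such deletion.

The deleted events have disjoint domains, so each memory loses at most one entry. What remains gives the letter and tile of the last event of each process in $t$, or shows that there is none. By (F1), this determines $D(t)$, and hence whether $t=\epsilon$. Each tile mentioned in a rule belongs to a deleted event or to a maximal event of $t$, so it is also known. ∎

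## B Appendix for Undecidability (§4)

**Proof of Lemma 4.2.** The table preserves two invariants.

- Process $i$ is in choose or tell iff process $i+1$ is in listen.
- Before $\mathit{close}$, no process is in hold or done. After it, exactly one process $i$ is in hold, exactly the processes $0,\dots,i-1$ are done, and process $4$ is in stop if $i<4$.

Suppose that no action is enabled. By the first invariant, every process is in wait, stop, hold or done. Observe that:

(∗) if a process is in wait($j$), and the other end of edge $j$ is not process $0$ and is in wait or stop, then $\mathit{meet}_j$ or $\mathit{cancel}_j$ is enabled.

We exclude three cases.

- Process $0$ is in wait. Then $\mathit{close}$ has not occurred, and (∗) applies to process $0$.
- Process $0$ is in stop. As $\mathit{close}$ is disabled, process $4$ is in wait(3), and (∗) applies to it.
- A process $i<4$ is in hold. As $\mathit{audit}_i$ is disabled, process $i+1$ is in wait($i+1$). Then $i+1\ne4$, and (∗) applies to it.

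So process $4$ is in hold and the others are done. No process takes a step after its memory is collected, so the list consists of the memories of the walk. ∎

**Proof of Proposition 4.3.** When $p$ chooses, its view contains $\mathit{meet}_p$ and hence all earlier steps of $p$ and $p+1$. The walk of this view is a prefix of the walk of the play. So the cell $u$ used by $\sigma^*$ is the base of the coming step, even if cancellations have brought $p$ additional information. Every event of the walk thus carries $\theta^*$ of its base. By Thm. 3.9(1), the walk has no defect.

Whenever some action is enabled, $\sigma^*$ allows an enabled action. By Lem. 4.2, every maximal $\sigma^*$-play completes the audit. It is final by Lem. 3.10.

If $M$ halts, there is an $N$ such that $\theta^*(u)$ is terminal whenever $|u|\ge N$. The $(N+1)$th step of a process has a base of length at least $N$, and is therefore its last. A process becomes idle again only through a step, so it makes at most $N+1$ calls or quits. Each meeting or cancellation uses up a call, and each pick uses up a meeting. There are at most five other actions besides the steps. Hence $\sigma^*$-plays have bounded length. ∎

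## C Appendix for the Extensions (§5)

**Proof of Lemma 5.1.** Replace the directed process $p$ by two neighbouring *halves*, one facing each old neighbour. Each half has the states of $p$ and a new state $\mathsf{empty}$. Its final states are $\mathsf{empty}$ and those of $p$. It inherits the joint actions with the neighbour it faces, and a copy of each local action of $p$, with unchanged controllability.

A half behaves as $p$ in the states assigned to the neighbour it faces. In any other state of $p$, its only action is a new uncontrollable joint action $\mathit{move}$. This passes the state to the other half and leaves $\mathsf{empty}$ behind. Initially, the appropriate half has the initial state of $p$ and the other is empty. Both halves are directed.

In every play exactly one half is non-empty, and actions of different halves are causally separated by a move. Deleting moves and identifying copies therefore maps new plays to old plays, preserving and reflecting the causal order of the remaining events. Each old play $u$ has exactly one preimage $\hat u$ in which $\mathit{move}$ is disabled. Any other preimage lacks only the last move.

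For $q\ne p$, the views of $q$ in $u$ and in $\hat u$ determine each other, and the latter does not depend on whether a last pending move has been made. Likewise, the view of $p$ in $u$ and the view of the non-empty half in $\hat u$ determine each other. A half that is empty or about to move has no controllable action available.

Strategies thus translate in both directions, so that $u$ is a play of one iff $\hat u$ is a play of the other. Since moves are uncontrollable, the maximal plays of the new strategy are exactly the $\hat u$ with $u$ maximal. Finally, $\hat u$ is final iff $u$ is, and each $u$ has at most two preimages. Deadlock-freedom and termination are therefore preserved in both directions. ∎
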